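\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools,graphicx,slashed}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{hyperref}

\numberwithin{equation}{section}
\numberwithin{table}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{basicsetup}{Basic Setup}
\newtheorem*{manifoldsetup}{Manifold Setup}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
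\newcommand{\T}{\mathbb{T}}
\newcommand{\Cpt}{\mathbb{K}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KK}{\mathrm{KK}}
\newcommand{\sK}{\mathrm{sK}}
\newcommand{\wK}{\mathrm{wK}}
\newcommand{\Cst}{\mathrm{C}^*}
\newcommand{\Cont}{\mathrm{C}}
\newcommand{\Sub}{\mathfrak{S}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\vH}{\mathsf{H}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\DD}{DD}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\defeq}{\mathrel{\vcentcolon=}}

\begin{document}
\title{Strong and coarse topological phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Thiang call an equivariant index weak if it becomes divisible as the
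symmetry is broken to finite-index subgroups. For a class of groups that
includes virtually polycyclic groups and the groups of closed aspherical
2- and 3-manifolds, we prove that an index is weak exactly when its coarse
index vanishes, and that the strong colimit is the K-theory of the Roe
algebra. This holds in real and complex K-theory, with any 2-cocycle. We
also determine the obstruction to surjectivity at a fixed symmetry group,
and construct strong indices whose coarse index is zero.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
A time-reversal invariant insulator in three dimensions carries four
$\Z/2$-valued indices \cite{FKM,MB}. Doubling the unit cell in every
direction erases three of them and leaves the fourth intact. There are two
mathematical accounts of what makes the fourth index special. Kubota
\cite{Kubota} and Ewert--Meyer \cite{EM} discard the lattice symmetry
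altogether, and find this index in the K-theory of a Roe algebra. Li and
Thiang \cite{LT} instead pass to smaller and smaller finite-index subgroups,
and keep what does not become divisible. This paper is about when the two
accounts agree.

Let a discrete group $\Gamma$ act properly and cocompactly by isometries on a
proper metric space $X$, and let $\Sub$ be its poset of finite-index
subgroups. The group may be represented projectively, with a 2-cocycle
$\sigma$, on a real or complex Hilbert space. The equivariant Roe algebras
$\Cst(X)^G$, $G\in\Sub$, generate a subalgebra $\Cst(X)^\Sub$ of the Roe
algebra $\Cst(X)$. Dividing its K-theory by the maximal divisible subgroup
gives the \emph{strong colimit} $\sK_*(\Cst(X)^\Sub)$, and there are
corresponding \emph{strong quotients} $\sK_*(\Cst(X)^G)$. If $\K_*(\Cst(X))$
is reduced, forgetting the symmetry gives \emph{comparison maps}
\begin{align}
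\sK_*(\Cst(X)^G)&\to\K_*(\Cst(X)),\qquad G\in\Sub,\label{eq:level}\\
\sK_*(\Cst(X)^\Sub)&\to\K_*(\Cst(X)).\label{eq:colimit}
\end{align}

The main general result about these maps \cite[\S5.3]{LT} concerns complex
K-theory and cocycles that come from a magnetic field. It says that
\eqref{eq:level} is surjective if $\Gamma$ is finitely generated,
torsion-free and nilpotent, and that \eqref{eq:colimit} is surjective for
finite extensions of such groups. It is remarked there that the proof extends
to surface groups and to certain lattices in contractible Lie groups.
Injectivity is proved in \cite{LT} for $\Z^d$ and for the integer Heisenberg
group, by computing with explicit generators. Li and Thiang ask for which
other groups surjectivity holds, and what happens in real K-theory
\cite[\S8]{LT}.

We answer both questions for \emph{admissible} groups. These are the groups
with a finite-index subgroup that has a finite classifying space, satisfies
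the Baum--Connes conjecture with coefficients, and is good in the sense of
Serre. The domain of \eqref{eq:colimit} is then countable, so the map cannot
be surjective unless $\K_*(\Cst(X))$ is countable. Our main result,
Theorem~\ref{thm:main}, says that this necessary condition already makes
\eqref{eq:colimit} an \emph{isomorphism} and every map \eqref{eq:level}
\emph{injective}. It holds over $\F=\R$ and $\F=\C$, for every cocycle.

The condition is met by virtual Poincar\'e duality groups. If $d$ is the
dimension, we obtain
\begin{equation}\label{eq:formula}
\K_i(\Cst(X)^\Sub)\simeq
\underbrace{\K_{i-d}(\F)}_{\text{strong}}\oplus
\underbrace{\bigoplus_{p=1}^d
\Big(\colim_{G\in\Sub}H^p(G;\Q)\Big)\otimes\K_{i-d+p}(\F)}_{\text{weak}}
\end{equation}
(Corollary~\ref{cor:PD}). This applies, with no further hypothesis, to all
virtually polycyclic groups, to surface groups, and to the fundamental groups
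of all closed aspherical 3-manifolds; see Table~\ref{tab:examples}.

We then turn to a fixed symmetry group. Suppose that $\Gamma$ acts properly
and cocompactly on a contractible Riemannian manifold satisfying the coarse
Baum--Connes conjecture. Torsion is allowed, so crystallographic groups are
included. Theorem~\ref{thm:level} says that \eqref{eq:level} is surjective in
all degrees if and only if $G$ preserves the orientation and
\begin{equation}\label{eq:criterion}
\DD(\sigma|_G)=
\begin{cases}
W_3\in H^3(G;\Z), & \F=\C,\\
w_2\in H^2(G;\Z/2), & \F=\R.
\end{cases}
\end{equation}
Here $\DD$ is the Dixmier--Douady class, and $W_3$ and $w_2$ are the
equivariant spin$^c$ and spin obstructions. For torsion-free nilpotent
groups, it follows that the magnetic hypothesis of \cite{LT} is necessary,
and that the surjections found there are isomorphisms.

Finally, Section~\ref{sec:examples} shows that neither countability nor
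goodness can be omitted from the main theorem. The Baumslag--Solitar group
$BS(1,2)$ has a strong index whose coarse index is zero. There is also a
closed aspherical manifold for whose fundamental group \eqref{eq:colimit} is
neither injective nor surjective.

Our method is descent from $\Cst(X)$ to $\Cst(X)^G$ through homotopy fixed
points. This idea comes from work on the Novikov conjecture
\cite{CP,Roe,Mitchener}. We prove a twisted version in which symmetry
breaking becomes restriction in group cohomology, so that Serre's goodness
produces the required divisibility. For trivial $\sigma$ and residually
finite $\Gamma$, the algebra $\Cst(X)^\Sub$ is a stabilized generalized
Bunce--Deddens algebra \cite{Orfanos}. The K-theory of such odometer algebras
has been studied for free abelian groups \cite{KT}, the infinite dihedral
group \cite{Scarparo}, flat manifold groups \cite{Deeley} and free groups
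\cite{Bell}. The twists in \eqref{eq:criterion} are familiar from the
K-theory of twisted group algebras \cite{PR92,MM} and from crystallographic
T-duality \cite{GT,GKT}.

\section{Equivariant Roe algebras as crossed products}\label{sec:crossed}
This section recalls the definitions of \cite{LT}, and writes all the Roe
algebras involved as crossed products by the single group $\Gamma$.

\begin{notation}
Hilbert spaces and $\Cst$-algebras are over $\F\in\{\R,\C\}$, and $\K_i$
means $\KO_i$ when $\F=\R$. Cocycles are normalized 2-cocycles with values in
$\mathrm{U}(1)$ if $\F=\C$, and in $\{\pm1\}$ if $\F=\R$. We write
$\lambda^\sigma_g\delta_k=\sigma(g,k)\delta_{gk}$ for the twisted left
regular representation. A \emph{K-equivalence} is a $*$-homomorphism that
induces isomorphisms on all K-groups.
\end{notation}

\subsection{Weak and strong indices}
A \emph{$\sigma$-twisted $X$-$\Gamma$-module} is a separable Hilbert space
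with a non-degenerate representation of $\Cont_0(X)$, and with unitaries
$U_g$ that implement the action on $\Cont_0(X)$ and satisfy
$U_gU_h=\sigma(g,h)U_{gh}$. It is \emph{ample} if no non-zero function acts
compactly. A \emph{fundamental domain} is a Borel set $D$ such that
$X=\bigcup_g g\overline D$ and $\sum_g\chi_{gD}=1$ on the module.

\begin{basicsetup}
Throughout, a countable group $\Gamma$ acts properly by isometries on a
proper metric space $X$, and $\Hil$ is an ample $\sigma$-twisted
$X$-$\Gamma$-module with a bounded fundamental domain $D$.
\end{basicsetup}

For a subgroup $G\subseteq\Gamma$, let $\Cst(X)^G$ be the closure of the
locally compact, finite propagation operators on $\Hil$ that commute with
$U_g$ for all $g\in G$. The trivial subgroup gives $\Cst(X)$. Let
$\Cst(X)^\Sub$ be the closure of $\bigcup_{G\in\Sub}\Cst(X)^G$. Its K-theory
is $\colim_{G\in\Sub}\K_*(\Cst(X)^G)$. We denote the inclusions into the Roe
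algebra by
\[
\iota_{1\backslash G}\colon\Cst(X)^G\to\Cst(X),\qquad
\iota_{1\backslash\Sub}\colon\Cst(X)^\Sub\to\Cst(X).
\]

\begin{definition}[{\cite[\S5]{LT}}]
The \emph{weak colimit} $\wK_i(\Cst(X)^\Sub)$ is the maximal divisible
subgroup of $\K_i(\Cst(X)^\Sub)$. Its preimage in $\K_i(\Cst(X)^G)$ is the
\emph{weak subgroup} $\wK_i(\Cst(X)^G)$. In both cases
$\sK_i\defeq\K_i/\wK_i$. When $\K_i(\Cst(X))$ has no non-zero divisible
subgroup, $\iota_{1\backslash G}$ and $\iota_{1\backslash\Sub}$ induce the
\emph{comparison maps} \eqref{eq:level} and \eqref{eq:colimit}.
\end{definition}

\subsection{Left and right translations}
Put $\Hil_D=\chi_D\Hil$, which is infinite-dimensional by ampleness. The
unitary $\delta_g\otimes\zeta\mapsto U_g\zeta$ identifies
$\ell^2(\Gamma)\otimes\Hil_D$ with $\Hil$, and $\lambda^\sigma_g\otimes1$
with $U_g$ \cite[\S2.2]{LT}. Let
\[
L\defeq\ell^\infty(\Gamma,\Cpt(\Hil_D))
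\]
act by diagonal operators. It carries commuting actions of $\Gamma$ by left
and by right translation. We write $L^G$ for the elements fixed by
\emph{left} translation by $G$. Crossed products are reduced, and are formed
using \emph{right} translation.

\begin{lemma}\label{lem:crossed}
For every subgroup $G\subseteq\Gamma$ we have
$\Cst(X)^G=L^G\rtimes_{\overline\sigma}\Gamma$, compatibly with inclusions.
The automorphism $\Ad U_a$ of $\Cst(X)=L\rtimes_{\overline\sigma}\Gamma$ is
induced by left translation by $a$ on $L$.
\end{lemma}

\begin{proof}
Set $\rho_g(\delta_{kg}\otimes\zeta)=
\overline{\sigma(k,g)}\,\delta_k\otimes\zeta$. By the cocycle identity,
$\rho_g\rho_h=\overline{\sigma(g,h)}\rho_{gh}$ and $\rho_g$ commutes with
every $U_a$. Conjugation by $\rho_g$ is right translation on $L$, and
conjugation by $U_a$ is left translation.

The action on $X$ is proper and isometric, and $D$ is bounded. So an operator
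is locally compact with finite propagation exactly when its matrix entries
$T_{k,l}$ are compact and vanish for $k^{-1}l$ outside a finite set. These
operators are the finite sums $\sum_g f_g\rho_g$ with $f_g\in L$, and the
$f_g$ are unique. Such a sum is $G$-invariant exactly when every $f_g$ lies
in $L^G$. Finally, our representation is the regular representation induced
from evaluation at the identity, $L^G\to\Cpt(\Hil_D)$. The translates of this
evaluation are jointly faithful, so the operator norm is the reduced norm.
\end{proof}

\begin{lemma}\label{lem:KL}
Evaluation gives an isomorphism $\K_q(L)\simeq\Map(\Gamma,\K_q(\F))$, which
is equivariant for both translation actions.
\end{lemma}

\begin{proof}
Complex K-theory commutes with products of stable algebras \cite[\S2.7]{WY}.
The real case follows from Lemma~\ref{lem:real}(1), since a product of exact
sequences is exact.
\end{proof}

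\subsection{The Baum--Connes spectral sequence}
We say that a group \emph{satisfies BCC} if its reduced Baum--Connes assembly
map is an isomorphism for all separable complex coefficient algebras. This
property passes to subgroups. It holds for amenable groups, and more
generally for a-T-menable groups \cite{HK}. It implies the same statement for
real coefficient algebras \cite{BK,Schick}. The next lemma is standard;
compare \cite[\S6]{Kasparov}.

\begin{lemma}\label{lem:BC}
Suppose that $\Gamma$ has a finite classifying space and satisfies BCC. For
every $\Gamma$-$\Cst$-algebra $A$ there is a spectral sequence with finitely
many non-zero columns, natural in $A$,
\[
E^2_{p,q}=H_p(\Gamma;\K_q(A))\Longrightarrow
\K_{p+q}(A\rtimes_{\overline\sigma}\Gamma).
\]
In particular, an equivariant K-equivalence induces a K-equivalence of
twisted crossed products.
\end{lemma}

\begin{proof}
Let $\Gamma$ act on $\Cpt=\Cpt(\ell^2(\Gamma))$ by $\Ad\lambda^\sigma$. Then
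$(A\rtimes_{\overline\sigma}\Gamma)\otimes\Cpt\simeq
(A\otimes\Cpt)\rtimes\Gamma$ naturally in $A$ \cite{PR89}, and
$\K_q(A\otimes\Cpt)=\K_q(A)$ as $\Gamma$-modules. So we may take $\sigma=1$.
Let $E$ be the universal cover of a finite classifying space. For separable
$A$, assembly identifies $\K_*(A\rtimes\Gamma)$ with
$\KK^\Gamma_*(\Cont_0(E),A)$. The skeleta of $E$ give a spectral sequence
whose first page is the cellular complex $C_p(E)\otimes_\Gamma\K_q(A)$. For
general $A$, take the directed colimit over separable invariant subalgebras.
\end{proof}

\section{Symmetry breaking and descent}\label{sec:descent}
We now recover $\K_*(\Cst(X)^G)$ from the action of $G$ on the Roe algebra.
The outcome is Corollary~\ref{cor:descent}, in which symmetry breaking
appears as restriction in group cohomology.

\subsection{Homotopy fixed points}
Let $E$ be a free $G$-CW complex with finitely many orbits of cells. For a
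$G$-$\Cst$-algebra $A$, put
\[
\Cont_G(E,A)\defeq\{f\colon E\to A\text{ continuous}\,:\,
f(gx)=g\cdot f(x)\text{ for all }g\in G,\ x\in E\}.
\]
If $H\subseteq G$ has finite index, then $\Cont_G(E,A)\subseteq\Cont_H(E,A)$.

\begin{lemma}\label{lem:hfp}
If $E$ is contractible, there is a spectral sequence
\[
E_2^{p,q}=H^p(G;\K_q(A))\Longrightarrow\K_{q-p}(\Cont_G(E,A)),\qquad
d_r\colon E_r^{p,q}\to E_r^{p+r,q+r-1},
\]
concentrated in $0\leq p\leq\dim E$. Its edge map to
$H^0(G;\K_q(A))\subseteq\K_q(A)$ is evaluation at a vertex. Passing to a
finite-index subgroup induces restriction on $E_2$.
\end{lemma}

\begin{proof}
Filter by the ideals of functions that vanish on the skeleta. The $p$-th
subquotient is a sum of copies of $\Cont_0(\R^p,A)$, one for each orbit of
$p$-cells. So the first page is the cellular cochain complex
$\Hom_G(C_p(E),\K_q(A))$. The quotient map to the $0$-th subquotient is
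restriction to the vertices. The inclusion into $\Cont_H(E,A)$ respects the
filtration, and induces the inclusion of $\Hom_G$ in $\Hom_H$.
\end{proof}

\subsection{Descent for twisted Roe algebras}
Although $U$ is only projective, $\Ad U$ is an honest action on $\Cst(X)$,
and $G$ fixes $\Cst(X)^G$ pointwise. So constant functions give a
$*$-homomorphism
\begin{equation}\label{eq:constants}
\Cst(X)^G\to\Cont_G(E,\Cst(X)).
\end{equation}
Its composite with evaluation at any point is $\iota_{1\backslash G}$.

\begin{theorem}\label{thm:descent}
Suppose that $\Gamma$ satisfies BCC and that $E$ is the universal cover of a
finite classifying space for $\Gamma$. Then \eqref{eq:constants} is a
K-equivalence for every $G\in\Sub$.
\end{theorem}

\begin{proof}
Form $\Cont_G(E,L)$ using left translation, and let $\Gamma$ act on it by
pointwise right translation. We claim that
\begin{equation}\label{eq:exchange}
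\Cont_G(E,L)\rtimes_{\overline\sigma}\Gamma
=\Cont_G(E,L\rtimes_{\overline\sigma}\Gamma).
\end{equation}
Choose a compact set $E_0\subseteq E$ with $GE_0=E$. Restriction to $E_0$ is
injective on equivariant functions, and reduced crossed products preserve
inclusions. So both sides embed in
$\Cont(E_0)\otimes(L\rtimes_{\overline\sigma}\Gamma)$, and the left side is
the closed span of the functions $x\mapsto f(x)\rho_g$ with
$f\in\Cont_G(E,L)$. These functions lie in the right side. Conversely, a
partition of unity shows that the right side is the closed span of the
averages
\[
x\mapsto\sum_{a\in G}\psi(a^{-1}x)\,U_abU_a^*,\qquad
\psi\in\Cont_c(E),\quad b\in L\rtimes_{\overline\sigma}\Gamma.
\]
For fixed $\psi$ the average depends continuously on $b$, so it suffices to
take $b=f\rho_g$ with $f\in L$. This average lies in the left side because
$U_a$ commutes with $\rho_g$. This proves \eqref{eq:exchange}.

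By Lemma~\ref{lem:crossed}, the map \eqref{eq:constants} is therefore the
crossed product of the $\Gamma$-equivariant inclusion of constants
$j\colon L^G\to\Cont_G(E,L)$. By Lemma~\ref{lem:BC}, it is enough to show
that $j$ is a K-equivalence.

The $G$-module $\K_q(L)=\Map(\Gamma,\K_q(\F))$ is coinduced, so its
cohomology vanishes in positive degrees. By Lemma~\ref{lem:hfp}, evaluation
at a vertex identifies $\K_q(\Cont_G(E,L))$ with
$\Map(G\backslash\Gamma,\K_q(\F))$. The algebra $L^G$ is a finite sum of
copies of $\Cpt(\Hil_D)$ indexed by $G\backslash\Gamma$, so the inclusion
$L^G\to L$ identifies $\K_q(L^G)$ with the same group. Hence $\K_q(j)$ is
bijective.
\end{proof}

\begin{corollary}\label{cor:descent}
Under the same hypotheses there are spectral sequences
\begin{align}
H^p\big(G;\K_q(\Cst(X))\big)&\Longrightarrow\K_{q-p}(\Cst(X)^G),
\qquad G\in\Sub,\label{eq:ssG}\\
\colim_{G\in\Sub}H^p\big(G;\K_q(\Cst(X))\big)&\Longrightarrow
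\K_{q-p}(\Cst(X)^\Sub).\label{eq:ssS}
\end{align}
The second is the colimit of the first along restriction maps. Their edge
maps are $\K_*(\iota_{1\backslash G})$ and $\K_*(\iota_{1\backslash\Sub})$.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:hfp} with Theorem~\ref{thm:descent}. Directed colimits
are exact, and the length of the filtration is bounded independently of $G$.
\end{proof}

\section{Strong and coarse topological phases}\label{sec:main}
We prove the main theorem by showing that \eqref{eq:ssS} collapses, and that
its columns with $p\geq1$ make up the weak colimit. Two preparations are
needed, one about the group and one about the Roe algebra.

\subsection{Good groups and divisibility}
A group $\Gamma$ with profinite completion $\widehat\Gamma$ is \emph{good}
if $H^*(\widehat\Gamma;A)\to H^*(\Gamma;A)$ is bijective for every finite
$\Gamma$-module $A$ \cite[\S I.2.6]{Serre}. By Shapiro's lemma, goodness
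passes to finite-index subgroups. Put
\[
\vH^p\defeq\colim_{G\in\Sub}H^p(G;\Q).
\]
The restriction maps here are injective, by transfer.

\begin{definition}
The \emph{Dixmier--Douady class} $\DD(\tau)$ of a cocycle $\tau$ on a group
$G$ is its class in $H^2(G;\Z/2)$ if $\F=\R$. If $\F=\C$, it is the image of
its class under the connecting map $H^2(G;\mathrm{U}(1))\to H^3(G;\Z)$.
\end{definition}

In the complex case, $\DD(\tau)=0$ exactly when $\tau=\exp(2\pi ic)$ for an
$\R$-valued 2-cocycle $c$.

\begin{lemma}\label{lem:good}
Suppose that $\Gamma$ is good and has a finite classifying space.
\begin{enumerate}
\item If $A$ is a finitely generated abelian group with trivial action and
$p\geq1$, then $\colim_{G\in\Sub}H^p(G;A)\simeq\vH^p\otimes A$.
\item There is $G\in\Sub$ with $\DD(\sigma|_G)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A class in $H^p(G;\Z/n)$ is inflated from a finite quotient of $G$. If
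$p\geq1$, it vanishes on the kernel of that quotient. This proves (1) for
$A=\Z/n$, and (2) for $\F=\R$.

Now take the colimit of the long exact sequences of
$0\to\Z\to\Z\to\Z/n\to0$. Since $H^0(G;\Z)\to H^0(G;\Z/n)$ is onto,
multiplication by $n$ is bijective on $\colim H^p(G;\Z)$ for all $p\geq1$. So
this group equals its tensor product with $\Q$, which is $\vH^p$. This
completes (1).

For $\F=\C$, the class $\DD(\sigma)$ maps to zero in
$H^3(\Gamma;\R)=H^3(\Gamma;\Z)\otimes\R$, so it is torsion. It therefore
vanishes in the torsion-free group $\colim H^3(G;\Z)$.
\end{proof}

\subsection{Roe algebras with countable K-theory}
The last step of the following proof is a special case of a theorem of
Farrell \cite{Farrell}. We include the short argument.

\begin{lemma}\label{lem:countable}
Suppose that $\Gamma$ has a finite classifying space and satisfies BCC, and
that $\K_i(\Cst(X))$ is countable for all $i$. Then
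$\bigoplus_pH^p(\Gamma;\Q\Gamma)$ is one-dimensional, and each
$\K_i(\Cst(X))$ is finitely generated of rank at most one. If $\F=\C$, the
ranks of $\K_0(\Cst(X))$ and $\K_1(\Cst(X))$ add up to one.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:real}(2) and (3), we may assume $\F=\C$. Let $E$ be the
universal cover of a finite simplicial classifying space. BCC implies the
coarse Baum--Connes conjecture \cite{Yu95}, and $E$ is uniformly contractible
with bounded geometry. So $\K_*(\Cst(X))$ is the analytic K-homology of $E$
\cite[Proposition 3.8]{HR95}. The universal coefficient theorem gives
\[
0\to\Ext(\K_c^{i+1}(E),\Z)\to\K_i(\Cst(X))\to\Hom(\K^i_c(E),\Z)\to0,
\]
where $\K_c^*$ is K-theory with compact supports. An abelian group $A$ for
which $\Hom(A,\Z)$ and $\Ext(A,\Z)$ are both countable is finitely generated
\cite[\S V.14]{Bredon}. So the groups $\K_c^i(E)$ and $\K_i(\Cst(X))$ are
finitely generated. By the Chern character,
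\[
\rank\K_0(\Cst(X))+\rank\K_1(\Cst(X))=\sum_p\dim V^p,\qquad
V^p\defeq H_c^p(E;\Q)=H^p(\Gamma;\Q\Gamma).
\]
It remains to show that this finite number is one.

The complex $P=\Hom_\Gamma(C_*(E;\Q),\Q\Gamma)$ is a bounded complex of
finitely generated free $\Q\Gamma$-modules, with cohomology $V^*$. Its
$\Q\Gamma$-dual is $C_*(E;\Q)$. So there is a spectral sequence with
\[
E_2^{p,-q}=\Ext^p_{\Q\Gamma}(V^q,\Q\Gamma)
\]
converging to $\Q$ in total degree zero. In particular $V^*\neq0$. Since
$V^q$ is finite-dimensional, $\Hom_\Q(V^q,\Q\Gamma)$ is a free module of rank
$\dim V^q$. Hence $\dim E_2^{p,-q}=\dim V^p\cdot\dim V^q$. Let $a$ and $b$ be
the least and greatest degrees in which $V^*$ is non-zero. No differential
enters or leaves the non-zero corner term $E_2^{b,-a}$. Thus $b=a$ and
$(\dim V^a)^2=1$.
\end{proof}

\subsection{The strong-colimit-to-coarse comparison map}

\begin{definition}
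A group is \emph{admissible} if it has a finite-index subgroup which has a
finite classifying space, satisfies BCC, and is good.
\end{definition}

\begin{theorem}\label{thm:main}
In the Basic Setup, let $\Gamma$ be admissible. Let $\F$ be $\R$ or $\C$, and
let $\sigma$ be any cocycle. The following are equivalent.
\begin{enumerate}
\item The map $\K_i(\Cst(X)^\Sub)\to\K_i(\Cst(X))$ is surjective for all $i$.
\item The group $\K_i(\Cst(X))$ is countable for all $i$.
\item For all $i$, the group $\K_i(\Cst(X))$ is finitely generated and the
comparison map $\sK_i(\Cst(X)^\Sub)\to\K_i(\Cst(X))$ is an isomorphism.
\end{enumerate}
When they hold, we have
\begin{align}
\wK_i(\Cst(X)^\Sub)&\simeq\bigoplus_{p\geq1}\vH^p\otimes\K_{i+p}(\Cst(X)),
\label{eq:weak}\\
\wK_i(\Cst(X)^G)&=\ker\K_i(\iota_{1\backslash G})
\qquad\text{for every }G\in\Sub.\label{eq:kernel}
\end{align}
The comparison maps \eqref{eq:level} are then all injective, and there is
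$G_1\in\Sub$ such that they are bijective whenever $G\subseteq G_1$.
\end{theorem}

\begin{proof}
Clearly (3) implies (1). Since $\Gamma$ is finitely generated, $\Sub$ is
countable and $\Cst(X)^\Sub$ is separable. So (1) implies (2).

Assume (2), and write $B=\Cst(X)$. Replacing $\Gamma$ by a finite-index
subgroup changes neither $B$ nor $\Cst(X)^\Sub$. To prove (3) and
\eqref{eq:weak}, we may therefore assume that $\Gamma$ itself has a finite
classifying space, satisfies BCC and is good. By Lemma~\ref{lem:countable},
each $\K_q(B)$ is finitely generated of rank at most one, so its automorphism
group is finite. By Bott periodicity and Lemma~\ref{lem:good}(2), we may
shrink $\Gamma$ further so that it acts trivially on $\K_*(B)$ and
$\DD(\sigma)=0$.

\smallskip\noindent\emph{The differentials at each $G$ are torsion.}
For a $\Cst$-algebra $A$, put $r(A)=\sum_{i=0}^7\rank\K_i(A)$. Let $b(G)$ be
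the sum of the Betti numbers of $G\in\Sub$. We claim that
\begin{equation}\label{eq:ranks}
r(\Cst(X)^G)=b(G)\,r(B).
\end{equation}
By Lemma~\ref{lem:real}(3), complexification doubles both sides, so we may
check this for $\F=\C$. Then $r(B)=4$ by Lemma~\ref{lem:countable}. On the
other hand,
\[
\K_*(\Cst(X)^G)\simeq\K_*(\Cst_r(G,\overline\sigma))
\simeq\K_*(\Cst_r(G))\simeq\K_*(BG).
\]
The first isomorphism is \cite[\S2.3]{LT}. The second holds because $G$
satisfies BCC and $\overline\sigma$ is the exponential of a real cocycle
\cite[Corollary 1.13]{ELPW}. The third is assembly. The Chern character now
gives $r(\Cst(X)^G)=4b(G)$, which proves \eqref{eq:ranks}.

The right side of \eqref{eq:ranks} is the total rank of the page $E_2$ of
\eqref{eq:ssG}, summed over $p$ and over $q$ modulo $8$. The left side is the
total rank of $E_\infty$. These finite numbers agree, so every differential
has torsion image.

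\smallskip\noindent\emph{The differentials in the colimit vanish.}
It follows that the differentials of \eqref{eq:ssS} also have torsion image.
By Lemma~\ref{lem:good}(1), its second page is
\[
E_2^{0,q}=\K_q(B),\qquad E_2^{p,q}=\vH^p\otimes\K_q(B)\quad(p\geq1).
\]
Every differential lands in a column with $p\geq2$, and these columns are
torsion-free. By induction on $r$, we get $d_r=0$ and $E_{r+1}=E_2$.

\smallskip\noindent\emph{Conclusion.}
We obtain an exact sequence
\[
0\to W_i\to\K_i(\Cst(X)^\Sub)
\xrightarrow{\K_i(\iota_{1\backslash\Sub})}\K_i(B)\to0,
\]
in which $W_i$ has a finite filtration with quotients
$\vH^p\otimes\K_{i+p}(B)$, $p\geq1$. These are rational vector spaces, so
$W_i$ is isomorphic to their direct sum. The finitely generated group
$\K_i(B)$ has no non-zero divisible element. Hence $W_i$ is the maximal
divisible subgroup, which proves (3) and \eqref{eq:weak}.

Return to the original group $\Gamma$. Taking the preimage of $W_i$ in
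$\K_i(\Cst(X)^G)$ gives \eqref{eq:kernel}. Finally, finite generating sets of
$\K_0(B),\dots,\K_7(B)$ lift to $\K_*(\Cst(X)^{G_1})$ for a single
$G_1\in\Sub$, because $\Sub$ is directed.
\end{proof}

\begin{remark}
Condition (2) depends only on the coarse equivalence class of $X$. It does
not involve $\sigma$, and by Lemma~\ref{lem:real}(2) it does not depend on
$\F$. By Lemma~\ref{lem:countable}, it fails unless $H^*(\Gamma;\Q\Gamma)$ is
one-dimensional. For example, it fails for non-abelian free groups of finite
rank.
\end{remark}

\subsection{Poincar\'e duality groups}

\begin{corollary}\label{cor:PD}
Let $\Gamma$ be admissible, and suppose that a finite-index subgroup is a
Poincar\'e duality group of dimension $d$. Then the conditions of
Theorem~\ref{thm:main} hold for all $\F$ and $\sigma$. We have
\[
\sK_i(\Cst(X)^\Sub)\simeq\K_i(\Cst(X))\simeq\K_{i-d}(\F),
\]
and $\K_i(\Cst(X)^\Sub)$ is given by \eqref{eq:formula}.
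\end{corollary}

\begin{proof}
We may assume that $\Gamma$ is an orientable Poincar\'e duality group with a
finite classifying space, and that it satisfies BCC. By Lemma~\ref{lem:KL},
\[
H_p(\Gamma;\K_q(L))\simeq H^{d-p}\big(\Gamma;\Map(\Gamma,\K_q(\F))\big).
\]
This is $\K_q(\F)$ for $p=d$, and zero otherwise. Lemmas~\ref{lem:crossed}
and~\ref{lem:BC} give $\K_i(\Cst(X))\simeq\K_{i-d}(\F)$. Now apply
Theorem~\ref{thm:main}, and recall that a divisible subgroup is a direct
summand.
\end{proof}

\begin{example}\label{ex:groups}
Corollary~\ref{cor:PD} applies to every group with a finite-index subgroup of
one of the following kinds.
\begin{enumerate}
\item Polycyclic groups. These are amenable and virtually poly-$\Z$. A
poly-$\Z$ group is a Poincar\'e duality group with a finite classifying
space, and it is good by the extension criterion in \cite[\S I.2.6]{Serre}.
Here $d$ is the Hirsch length.
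\item Fundamental groups of closed aspherical manifolds of dimension two or
three. See \cite{HK,MOP} for BCC, and \cite{AFW} for goodness, which in
dimension three rests on \cite{Agol}.
\item Fundamental groups of closed aspherical manifolds of any dimension,
provided that the group is virtually compact special. These groups virtually
embed in right-angled Artin groups, so they are a-T-menable. They are good by
\cite{MZ}.
\end{enumerate}
\end{example}

In each case $\dim\vH^p$ is the supremum of the $p$-th Betti numbers of the
groups in $\Sub$. Suppose that $\Gamma$ is a lattice in a simply connected
nilpotent Lie group with Lie algebra $\mathfrak n$. All these Betti numbers
then equal $\dim H^p(\mathfrak n;\R)$ \cite{Nomizu}. So \eqref{eq:formula}
expresses the real and complex K-theory, for every cocycle, in terms of
$\mathfrak n$ alone. Taking $\mathfrak n$ abelian or Heisenberg recovers the
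colimit formulas of \cite[\S\S4, 6, 7]{LT}. Table~\ref{tab:examples} lists
some other cases. Its last column uses the unboundedness of the first Betti
number in finite covers \cite{Agol}.

\begin{table}[ht]
\centering
\begin{tabular}{c|cccc}
\hline
 & surface, genus $\geq2$ & Heisenberg & lattice in Sol
 & closed hyperbolic \\
 & $d=2$ & $d=3$ & $d=3$ & $d=3$\\
\hline
$\K_0$ & $\Q\oplus\Z$ & $\Q^3$ & $\Q^2$ & $\Q^\infty$\\
$\K_1$ & $\Q^\infty$ & $\Q^2\oplus\Z$ & $\Q\oplus\Z$ & $\Q^\infty\oplus\Z$\\
\hline\hline
$\KO_0$ & $\Q$ & $\Q$ & $\Q$ & $\Q$\\
$\KO_1$ & $\Q^\infty$ & $\Q^2$ & $\Q$ & $\Q^\infty$\\
$\KO_2$ & $\Z$ & $\Q^2$ & $\Q$ & $\Q^\infty$\\
$\KO_3$ & $\Z/2$ & $\Z$ & $\Z$ & $\Z$\\
$\KO_4$ & $\Q\oplus\Z/2$ & $\Q\oplus\Z/2$ & $\Q\oplus\Z/2$ & $\Q\oplus\Z/2$\\
$\KO_5$ & $\Q^\infty$ & $\Q^2\oplus\Z/2$ & $\Q\oplus\Z/2$
 & $\Q^\infty\oplus\Z/2$\\
$\KO_6$ & $\Z$ & $\Q^2$ & $\Q$ & $\Q^\infty$\\
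$\KO_7$ & $0$ & $\Z$ & $\Z$ & $\Z$\\
\hline
\end{tabular}
\medskip
\caption{K-theory of $\Cst(X)^\Sub$ for an arbitrary cocycle. The symbol
$\Q^\infty$ stands for a vector space of countably infinite dimension.}
\label{tab:examples}
\end{table}

\section{Comparison maps at a fixed symmetry group}\label{sec:level}
Theorem~\ref{thm:main} does not say how far the symmetry must be broken
before every coarse index is realized. We now settle this for groups acting
on manifolds. Neither goodness nor BCC is assumed.

\begin{manifoldsetup}
In addition to the Basic Setup, $\Gamma$ acts properly and cocompactly by
isometries on a contractible Riemannian manifold $Y$, without boundary, of
dimension $d\geq1$. The complex coarse assembly map
$\K_*(Y)\to\K_*(\Cst(Y))$ is an isomorphism.
\end{manifoldsetup}

The last condition holds if $\Gamma$ embeds coarsely in Hilbert space
\cite{Yu00,HR95}. This covers crystallographic groups and, by \cite{CG},
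cocompact lattices in connected Lie groups. It also holds if $\Gamma$ is
torsion-free and satisfies BCC \cite{Yu95}. We fix a real function
$\varphi\in\Cont_c^\infty(Y)$ with $\sum_{k\in\Gamma}\varphi(k^{-1}y)^2=1$.

\subsection{Twisted bundles and magnetic cocycles}
A \emph{$\tau$-twisted bundle} over a $\Gamma$-space is an $\F$-vector bundle
with linear lifts $u_g$ of the maps $g\in\Gamma$, such that
$u_gu_h=\tau(g,h)u_{gh}$. Over $Y$ we take these to be smooth. Averaging with
$\varphi^2$ then provides an invariant metric and an invariant metric
connection.

For a complex line bundle over $Y$, the $u_g$ agree up to constant phases
with the magnetic translations of this connection. Conversely, magnetic
translations define a twisted line bundle. So $\tau$ is \emph{magnetic} for
$(Y,\Gamma)$, in the sense of \cite[Appendix A.1]{LT}, exactly when $Y$
carries a $\tau$-twisted complex line bundle. The following description is
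well known in twisted index theory; compare \cite{MM}.

\begin{lemma}\label{lem:line}
If a 2-connected CW complex with a $\Gamma$-action carries a $\tau$-twisted
line bundle, then $\DD(\tau)=0$. Conversely, if $\DD(\tau)=0$, then $Y$
carries a $\tau$-twisted line bundle.
\end{lemma}

\begin{proof}
A line bundle over a 2-connected complex is trivial. So the lifts are given
by nowhere zero continuous functions $a_g$ with
\[
a_g(hx)\,a_h(x)=\tau(g,h)\,a_{gh}(x).
\]
Dividing by absolute values, we may assume $|a_g|=1$. If $\F=\R$, the $a_g$
are constant and $\tau$ is a coboundary. If $\F=\C$, write
$a_g=\exp(2\pi if_g)$ with $f_g$ continuous. Then
\begin{equation}\label{eq:c}
c(g,h)=f_g(hx)+f_h(x)-f_{gh}(x)
\end{equation}
is independent of $x$, and is a real cocycle with $\exp(2\pi ic)=\tau$.

For the converse, constants $a_g$ suffice if $\F=\R$. If
$\tau=\exp(2\pi ic)$, put $f_g(y)=\sum_k\varphi(k^{-1}y)^2c(g,k)$. Then
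\eqref{eq:c} holds because $c(g,hk)+c(h,k)-c(gh,k)=c(g,h)$.
\end{proof}

Orient $Y$ and give it its unique spin structure. Suppose that $G\in\Sub$
preserves the orientation. Each $g\in G$ has two lifts to the spin structure,
and a choice of lifts defines a $\{\pm1\}$-valued cocycle $w$ on $G$. If $G$
acts freely, then $\DD(w)$ is $w_2(Y/G)$ for $\F=\R$ and $W_3(Y/G)$ for
$\F=\C$. In general, $\DD(w)$ is the class meant on the right of
\eqref{eq:criterion}.

\subsection{Dirac indices and a Thom isomorphism}
For any cocycle $\tau$, let $B_\tau$ be the Roe algebra of $\Gamma$ on
$\ell^2(\Gamma)\otimes\Hil_0$, with the action $\Ad\lambda^\tau$. Here
$\Hil_0$ is any separable infinite-dimensional Hilbert space. Let $B_\tau^G$
denote the corresponding equivariant Roe algebras. By
Section~\ref{sec:crossed}, $\Cst(X)^G=B_\sigma^G$.

If $\Hil'$ is any $\tau$-twisted $Y$-$\Gamma$-module, then
\begin{equation}\label{eq:cutoff}
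\Hil'\to\ell^2(\Gamma)\otimes\Hil',\qquad
\xi\mapsto\sum_k\delta_k\otimes\varphi\,U_k^*\xi
\end{equation}
is an isometry covering the coarse equivalence between $Y$ and $\Gamma$. It
intertwines $U$ with $\lambda^\tau\otimes1$, because
$U_{gk}^*U_g=\tau(g,k)U_k^*$. We use it to move indices of operators on $Y$
into $\K_*(B_\tau)$ and $\K_*(B_\tau^\Gamma)$.

Let $\slashed D$ be the Clifford-linear spin Dirac operator of $Y$. Its
coarse index $\varepsilon\in\K_d(\Cst(X))$ is defined by the functional
calculus $f\mapsto f(\slashed D)$; see \cite{HR00}, and \cite{Zeidler} for
the real case.

\begin{lemma}\label{lem:generator}
The $\K_*(\F)$-module $\K_*(\Cst(X))$ is free on the generator $\varepsilon$.
If $g\in\Gamma$ reverses the orientation of $Y$, then
$(\Ad U_g)_*\varepsilon=-\varepsilon$.
\end{lemma}

\begin{proof}
Let $\F=\C$. By Poincar\'e duality, the inclusion of an open coordinate ball
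in $Y$ is an isomorphism on compactly supported cohomology. It is therefore
an isomorphism on compactly supported K-theory, and by the universal
coefficient theorem also on K-homology. The class $[\slashed D]$ restricts to
a generator on the ball \cite[Chapter 11]{HR00}, so it freely generates
$\K_*(Y)$. An orientation-reversing isometry changes its sign. Both claims
follow, since assembly is a natural isomorphism and $U_g$ covers $g$.

The real index complexifies to the complex one. So the real case follows from
Lemma~\ref{lem:real}(1), applied to multiplication by $\varepsilon$.
\end{proof}

For the rest of this subsection, suppose that $\Gamma$ preserves the
orientation, and put $\tau=\sigma w$, so that $\sigma=w\tau$. The operator
$\slashed D$ commutes with a $w$-projective representation of $\Gamma$. So
the same functional calculus defines a class
$\widetilde\varepsilon\in\K_d(B_w^\Gamma)$ which lifts the coarse index.

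Let $\Cpt_\tau$ be $\Cpt(\ell^2(\Gamma))$ with the action $\Ad\lambda^\tau$.
On $\ell^2(\Gamma)\otimes\Hil_0\otimes\ell^2(\Gamma)$, the unitary
\[
\delta_k\otimes\xi\otimes v\mapsto
\delta_k\otimes\xi\otimes(\lambda^\tau_k)^*v
\]
has propagation zero, and intertwines $\lambda^w\otimes1\otimes\lambda^\tau$
with $\lambda^\sigma\otimes1\otimes1$. Conjugation by it gives an equivariant
$*$-homomorphism $\kappa\colon B_w\otimes\Cpt_\tau\to B_\sigma$. For a
rank-one projection $e$, the map $b\mapsto\kappa(b\otimes e)$ is conjugation
by an isometry covering the identity of $\Gamma$. It therefore carries the
coarse index in $\K_d(B_w)$ to $\varepsilon$.

Let $E$ be a free $\Gamma$-CW complex with finitely many orbits of cells, and
let $G\in\Sub$. Elements of $B_w^\Gamma$ are invariant, so there is a
$*$-homomorphism
\[
\mu\colon B_w^\Gamma\otimes\Cont_G(E,\Cpt_\tau)\to\Cont_G(E,\Cst(X)),\qquad
\mu(b\otimes f)(x)=\kappa(b\otimes f(x)).
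\]
If $E$ is connected, we call the value of a class
$y\in\K_0(\Cont_G(E,\Cpt_\tau))$ at a point its \emph{rank}. It lies in
$\K_0(\Cpt_\tau)=\Z$.

\begin{lemma}\label{lem:Thom}
The map
\[
\Theta\colon\K_i(\Cont_G(E,\Cpt_\tau))\to\K_{i+d}(\Cont_G(E,\Cst(X))),\qquad
y\mapsto\mu_*(\widetilde\varepsilon\times y),
\]
is an isomorphism, compatible with passage to smaller $G$. If $y$ has degree
zero and rank $n$, then $\Theta(y)$ evaluates to $n\varepsilon$ at each
point.
\end{lemma}

\begin{proof}
The same formula defines $\Theta$ for every pair of $G$-subcomplexes of $E$,
using functions on the larger one that vanish on the smaller one. The section
algebras with fibre $\Cpt_\tau$ are nuclear, so these maps commute up to sign
with the long exact sequences of pairs. For a single orbit of open $p$-cells,
$\Theta$ is the $p$-fold suspension of multiplication by $\varepsilon$. This
is bijective by Lemma~\ref{lem:generator}. Induction on the number of orbits
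and the five lemma show that $\Theta$ is bijective. The other claims follow
from the formula for $\mu$.
\end{proof}

\subsection{The obstruction to surjectivity}
For $G\in\Sub$, define $m_G\geq0$ by requiring that the image of
$\K_d(\iota_{1\backslash G})$ be $m_G\Z\varepsilon$. The existence half of
the next theorem extends the Dirac operator argument of \cite[\S5.3.2]{LT}.
The other half adapts the determinant argument which shows that the order of
a Brauer class divides its index \cite{Grothendieck}.

\begin{theorem}\label{thm:level}
Assume the Manifold Setup, with $\F$ and $\sigma$ arbitrary, and let
$G\in\Sub$.
\begin{enumerate}
\item If $G$ does not preserve the orientation of $Y$, then $m_G=0$.
\item If it does, put $\tau=\sigma|_G\,w$. Then $m_G\DD(\tau)=0$, and $m_G$
divides the rank of every $\tau$-twisted bundle over $Y$.
\item The comparison map \eqref{eq:level} is surjective in all degrees if and
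only if $G$ preserves the orientation and $\DD(\sigma|_G)=\DD(w)$.
\end{enumerate}
The comparison map \eqref{eq:colimit} is surjective in all degrees if and
only if some $G\in\Sub$ satisfies the condition in \textup{(3)}.
\end{theorem}

\begin{proof}
The image of $\K_d(\iota_{1\backslash G})$ is fixed by $G$, so (1) follows
from Lemma~\ref{lem:generator}.

For (2), we may take $G=\Gamma$. Let $V$ be a $\tau$-twisted bundle with an
invariant metric and connection. The operator $\slashed D$ with coefficients
in $V$ commutes with a projective representation whose cocycle is
$w\tau=\sigma$. By \eqref{eq:cutoff}, it has an index in
$\K_d(\Cst(X)^\Gamma)$. As $Y$ is contractible, $V$ is trivial once the
action is forgotten. So the coarse index is $\rank(V)\,\varepsilon$, and
$m_\Gamma$ divides $\rank(V)$.

Next, let $z\in\K_d(\Cst(X)^\Gamma)$ have coarse index $n\varepsilon$. Since
$\Gamma$ acts properly and cocompactly on $Y$, it has a classifying space
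with finite 3-skeleton \cite[\S7.3]{Geoghegan}. Let $E$ be the universal
cover of this skeleton, which is 2-connected. By Lemma~\ref{lem:Thom}, the
image of $z$ under \eqref{eq:constants} is $\Theta(y)$ for a class $y$ of
rank $n$ in $\K_0(A)$, where $A=\Cont_\Gamma(E,\Cpt_\tau)$.

Write $y=[p]-[q]$, with projections $p,q\in\Mat_N(A^+)$ such that
$p-q\in\Mat_N(A)$. These are norm-continuous families of projections on
$\ell^2(\Gamma)^N$. The operators
\[
T_x=q(x)p(x)\colon\ran p(x)\to\ran q(x),\qquad x\in E,
\]
form a continuous Fredholm family of index $n$. Consider its determinant line
bundle, with fibre $\det\ker T_x\otimes(\det\coker T_x)^*$. The unitary
$\lambda_g^\tau$ intertwines $T_x$ with $T_{gx}$, so it lifts $g$ to this
bundle. A scalar $s$ acts on the fibre by $s^n$, so the lifts have cocycle
$\tau^n$. Lemma~\ref{lem:line} gives $n\DD(\tau)=0$, which completes (2).

The image of $\K_*(\iota_{1\backslash G})$ is a $\K_*(\F)$-submodule, so
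surjectivity in all degrees means $m_G=1$. By (1), (2) and
Lemma~\ref{lem:line}, this holds exactly when $G$ preserves the orientation
and $\DD(\tau)=0$. Since $2\DD(w)=0$, this proves (3). Finally,
$\varepsilon$ lifts to the colimit exactly when it lifts to some $G\in\Sub$.
\end{proof}

\begin{corollary}\label{cor:nilpotent}
Let $\Gamma$ be a non-trivial, finitely generated, torsion-free nilpotent
group, with Mal'cev completion $\Gamma_\R$, and let $G\in\Sub$. The
comparison map \eqref{eq:level} is always injective. For $\F=\C$, it is
bijective in all degrees if and only if $\sigma|_G$ is magnetic for
$(\Gamma_\R,G)$. For $\F=\R$, it is bijective in all degrees if and only if
$\sigma|_G$ is a coboundary.
\end{corollary}

\begin{proof}
Injectivity follows from Theorem~\ref{thm:main} and Example~\ref{ex:groups}.
Take $Y=\Gamma_\R$ with a left-invariant metric. The action preserves a
global orthonormal frame, so it preserves the orientation and we may take
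$w=1$. Apply Theorem~\ref{thm:level} and Lemma~\ref{lem:line}.
\end{proof}

\begin{corollary}
Let $\Gamma$ be the fundamental group of a closed orientable aspherical
manifold of dimension two or three. Suppose that $\F=\C$ and $\sigma$ is
arbitrary, or that $\F=\R$ and $\sigma=1$. Then \eqref{eq:level} is an
isomorphism for every $G\in\Sub$.
\end{corollary}

\begin{proof}
Injectivity follows as before. These manifolds are spin. In the complex case,
the torsion class $\DD(\sigma|_G)$ vanishes because $H^3(G;\Z)$ is $0$ or
$\Z$. Apply Theorem~\ref{thm:level}.
\end{proof}

\begin{example}
Every finite cyclic group is the cokernel of a comparison map for a
torsion-free nilpotent group. Let $\F=\C$, $\zeta=\exp(2\pi i/n)$ and
\[
\Gamma=\langle x,y,z,t\mid [x,y]=z^n,\ z\text{ and }t\text{ central}\rangle.
\]
Let $\alpha\colon\Gamma\to\Z/n$ send $z$ to $1$, and let
$\beta\colon\Gamma\to\Z/n$ send $t$ to $1$, with all other generators sent to
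zero. Put $\sigma(g,h)=\zeta^{\alpha(g)\beta(h)}$. We claim that
$m_\Gamma=n$.

Take unitaries $C,S\in\Mat_n(\C)$ with $C^n=S^n=1$ and $CS=\zeta SC$. Then
$g\mapsto S^{\beta(g)}C^{\alpha(g)}$ makes $\Gamma_\R\times\C^n$ a
$\sigma$-twisted bundle, so $m_\Gamma$ divides $n$. Conversely, suppose that
$\sigma^m=\exp(2\pi ic)$ for a real cocycle $c$. As $t$ is central,
$g\mapsto c(g,t)-c(t,g)$ is a homomorphism $\Gamma\to\R$. It vanishes on $z$,
because $z^n$ is a commutator. Hence $\zeta^m=1$, and so $n$ divides
$m_\Gamma$.
\end{example}

\begin{example}
Let $\Gamma=\Z^3\rtimes(\Z/2)^2$ be the space group $P222$, whose point group
consists of the identity and the half-turns about the coordinate axes. Take
$\F=\C$ and $\sigma=1$. Two distinct half-turns commute, but their spin lifts
anticommute. A real cocycle on a finite group is a coboundary, so
$\DD(w)\neq0$. The spinor bundle is $w$-twisted of rank two, so $m_\Gamma=2$.
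Thus surjectivity fails although $\Gamma$ preserves the orientation, in
contrast with the planar case in \cite[\S5.3.3]{LT}. If instead $\sigma=w$,
the comparison map is an isomorphism.
\end{example}

\section{Strong phases with trivial coarse index}\label{sec:examples}
We give two examples in which the comparison map is not injective. In both,
$\F=\C$ and $\sigma=1$.

\subsection{Solvable example: a Baumslag--Solitar group}
The group $BS(1,2)=\Z[\frac12]\rtimes\Z$ is amenable, and it is good
\cite{Lorensen}. Its presentation complex is a finite classifying space with
universal cover $T\times\R$, where $T$ is the trivalent tree. So it is
admissible.

\begin{proposition}
For $\Gamma=BS(1,2)$, the group $\K_0(\Cst(X))$ is uncountable and
$\K_1(\Cst(X))=0$, whereas $\sK_1(\Cst(X)^\Gamma)$ and $\sK_1(\Cst(X)^\Sub)$
are non-zero.
\end{proposition}

\begin{proof}
If $\K_1(A)=0$, the spectral sequence of Lemma~\ref{lem:BC} has no room for
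differentials. It gives a natural isomorphism
$\K_1(A\rtimes\Gamma)\simeq H_1(\Gamma;\K_0(A))$ and a surjection
$\K_0(A\rtimes\Gamma)\to H_2(\Gamma;\K_0(A))$. For $A=L$, these homology
groups are the locally finite homology groups
\[
H_p(\Gamma;\Map(\Gamma,\Z))=H_p^{\mathrm{lf}}(T\times\R)
\simeq H^{\mathrm{lf}}_{p-1}(T).
\]
They are zero for $p=1$ and uncountable for $p=2$.

For $A=L^G$, we get
$\K_1(\Cst(X)^G)\simeq H_1(\Gamma;\Map(G\backslash\Gamma,\Z))$. Let
$h\colon\Gamma\to\Z$ be the quotient map. Taking the mean of a function on
$G\backslash\Gamma$ and then applying $h$ gives homomorphisms
\[
f_G\colon\K_1(\Cst(X)^G)\to H_1(\Gamma;\Q)\xrightarrow{h}\Q.
\]
The mean is unchanged when $G$ shrinks, so the $f_G$ define a homomorphism
$f$ on $\K_1(\Cst(X)^\Sub)$. Under Shapiro's isomorphism with $H_1(G;\Z)$, we
have $f_G=h/[\Gamma:G]$. Now $[\Gamma:G]=[\Z:h(G)]\cdot n_G$, where $n_G$ is
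the index of $G\cap\Z[\frac12]$ in $\Z[\frac12]$. So the image of $f_G$ is
$n_G^{-1}\Z$. The number $n_G$ is odd, because $\Z[\frac12]$ is 2-divisible.

Thus $f$ takes values in the fractions with odd denominator. A class $x$ with
$f_\Gamma(x)=1$ is then not divisible by $2$ in the colimit, so it is not
weak.
\end{proof}

\subsection{Aspherical example: the reflection trick}
The next group satisfies every hypothesis of Corollary~\ref{cor:PD} except
goodness. It is built from two standard tools, Higman's group and Davis's
reflection trick.

\begin{theorem}\label{thm:counter}
There is a closed oriented smooth aspherical 10-manifold whose fundamental
group $\Gamma$ satisfies BCC, and for which
\[
\sK_0(\Cst(X)^\Sub)\to\K_0(\Cst(X))\simeq\Z
\]
is neither injective nor surjective.
\end{theorem}

\begin{proof}
\emph{The manifold.}
Higman's group $\langle a_j,\ j\in\Z/4\mid
a_{j+1}a_ja_{j+1}^{-1}=a_j^2\rangle$ has no non-trivial finite quotient, and
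its generators have infinite order \cite{Higman}. Its presentation complex is
aspherical and acyclic \cite{DV}.

Let $Z_0$ be the product of the Klein bottle with a circle. Its fundamental
group has three generators of infinite order. For each of them, take a copy
of Higman's complex, and join the generator to $a_0$ by a cylinder. The
result is a finite aspherical 3-complex $Z$. Its fundamental group $\Pi$ is
generated by three copies of Higman's group, so it has no proper subgroup of
finite index. Higman's group is an iterated amalgam of copies of $BS(1,2)$.
Hence $\Pi$ is an iterated amalgam of amenable groups, and it satisfies BCC
\cite{OOtrees}.

By Mayer--Vietoris, $H_2(Z_0)\simeq\Z\oplus\Z/2$ injects into $H_2(Z)$. This
has two consequences. First, a class of infinite order in $H_2(Z_0)$ is
carried by a torus, so there are a map $f\colon\T^2\to Z$ and a class
$a\in H^2(Z;\Z)$ with $f^*a\neq0$. Second, $H^3(Z;\Z)$ contains an element of
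order two, which is the Bockstein of a class $v\in H^2(Z;\Z/2)$. The map
$w_2\colon B\mathrm{SO}(3)\to K(\Z/2,2)$ is 4-connected, so $v=w_2(\xi)$ for
an oriented bundle $\xi$ of rank three over $Z$.

Let $N$ be the disc bundle of $\xi$ over a smooth regular neighbourhood of
$Z$ in $\R^7$, with corners rounded. It is a compact oriented 10-manifold,
homotopy equivalent to $Z$, with $W_3(N)\neq0$. The reflection trick
\cite[\S11.1]{Davis} gives a closed oriented smooth aspherical 10-manifold
$M\supseteq N$ with a retraction $M\to N$. The kernel of the induced
surjection $\Gamma=\pi_1(M)\to\Pi$ lies in a countable Coxeter group, so it
is a-T-menable \cite{BJS}. BCC is preserved by extensions with torsion-free
quotient \cite{OOext}. So $\Gamma$ satisfies BCC, and the Manifold Setup
holds for the universal cover $Y$ of $M$.

\smallskip\noindent\emph{Failure of surjectivity.}
Every $G\in\Sub$ contains $\Pi$, so $N$ lifts to $Y/G$. Hence
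$W_3(Y/G)\neq0$. By Theorem~\ref{thm:level}, the generator $\varepsilon$ is
not in the image of the comparison map.

\smallskip\noindent\emph{Failure of injectivity.}
Theorem~\ref{thm:descent} and Lemma~\ref{lem:Thom}, with $E=Y$ and $\tau=w$,
give isomorphisms
\[
\K_0(\Cst(X)^G)\simeq\K_0(\Cont_G(Y,\Cpt_w)),\qquad G\in\Sub.
\]
They turn symmetry breaking into pullback to finite covers, and the coarse
index into the rank. The algebra on the right consists of the sections of a
bundle of compact operators over $Y/G$, so its K-theory is a module over
$\K^0(Y/G)$.

The spinor bundle is $w$-twisted, so $m_\Gamma\neq0$. Choose
$y\in\K_0(\Cont_\Gamma(Y,\Cpt_w))$ of rank $m_\Gamma$. Let $\mathcal L$ be a
line bundle over $M$ whose Chern class is the pullback of $a$ under the
retraction. The class $x=y\cdot([\mathcal L]-1)$ has rank zero, so its coarse
index vanishes.

Pull the bundle of compact operators back along $f\colon\T^2\to M$. It
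becomes trivial because $H^3(\T^2;\Z)=0$, so the $\K_0$-group of its section
algebra is $\K^0(\T^2)\simeq\Z^2$. Products of rank-zero classes vanish in
this ring. Hence
\[
f^*x=m_\Gamma\,([f^*\mathcal L]-1)\neq0.
\]
Suppose that $x$ is divisible by $n$ in the colimit. Then it is divisible by
$n$ over some $Y/G$. Since $f$ lifts to $Y/G$, the class $f^*x$ is divisible
by $n$ in $\Z^2$. This fails for large $n$, so $x$ is not weak.
\end{proof}

\section{Conclusion and outlook}
For admissible groups, the comparison map from the strong colimit is an
isomorphism as soon as the K-theory of the Roe algebra is countable. For
groups acting on contractible manifolds, the orientation and one
Dixmier--Douady class decide at which subgroups every coarse index is
realized. Both statements hold in real and complex K-theory, for all
cocycles.

We leave two questions open. The group in Theorem~\ref{thm:counter} is not
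residually finite, and we do not know whether a residually finite one can
have the same properties. Also, Theorem~\ref{thm:level}(2) places $m_G$
between the order of $\DD(\tau)$ and the greatest common divisor of the ranks
of $\tau$-twisted bundles. We have not determined $m_G$ when these two
numbers differ.

\appendix
\section{Real \texorpdfstring{$\Cst$}{C*}-algebras and complexification}
For a real $\Cst$-algebra $A$ with complexification $A_\C$, there is a
natural exact sequence
\begin{equation}\label{eq:Wood}
\cdots\to\KO_{i-1}(A)\xrightarrow{\eta}\KO_i(A)\xrightarrow{c}\K_i(A_\C)
\xrightarrow{\partial}\KO_{i-2}(A)\xrightarrow{\eta}\cdots
\end{equation}
It is compatible with external products, and $\eta^3=0$; see \cite{Schick}.
We use the following standard consequences.

\begin{lemma}\label{lem:real}
\leavevmode
\begin{enumerate}
\item Let $(f,f_\C)$ be a morphism between two exact sequences of the shape
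\eqref{eq:Wood}, both with $\eta^3=0$. If $f_\C$ is bijective in all degrees,
then so is $f$.
\item The groups $\KO_i(A)$ are all countable if and only if the groups
$\K_i(A_\C)$ are. The same holds for finite generation.
\item $\rank\K_i(A_\C)=\rank\KO_i(A)+\rank\KO_{i-2}(A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $f(x)=0$, then $c(x)=0$, so $x=\eta x'$. Since $\eta f(x')=0$, we have
$f(x')=\partial f_\C(z)=f(\partial z)$ for some $z$. Thus
$x=\eta(x'-\partial z)$ lies in $\eta\ker f$. Iterating gives $\ker f=0$.
Given $y$ in the target, write $c(y)=f_\C(z)$. Then $f(\partial z)=0$, so
$\partial z=0$ and $z=c(x)$ for some $x$. Hence $y-f(x)$ is a multiple of
$\eta$. Iterating shows that $f$ is onto.

(2) One direction is immediate from exactness. For the other,
$\KO_*(A)/\eta\KO_*(A)$ embeds in $\K_*(A_\C)$. It also surjects onto each of
the three successive quotients of the filtration by powers of $\eta$.

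(3) Tensor \eqref{eq:Wood} with $\Q$ and use $2\eta=0$.
\end{proof}

\end{document}
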